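# A short proof of the local error theorem for second-moment schemes with random initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alama Bronsard, Bruned and Schratz constructed schemes of every order for the second moments $\mathbb E|u_k(\tau)|^2$ of a dispersive equation with Gaussian initial data. We prove their local error theorem using one telescoping derivative and the Taylor inequality for $e^{iy}$. The proof gives a stronger estimate, with constant 1, an explicit remainder, and a closed formula in place of their recursive error operator.

## 1. Introduction

On $\mathbb T^d$ consider
$$
i\partial_tu+\mathcal L(\nabla)u=|\nabla|^\alpha (u^N\bar u^M),\qquad u(0)=\sum_{\ell\in\mathbb Z^d} v_\ell\eta_\ell e^{i\ell x}. \tag{1}
$$
Here $v_{-\ell}=\bar v_\ell$, and the $\eta_\ell$ are centred jointly Gaussian variables with $\eta_{-\ell}=\bar\eta_\ell$ and $\mathbb E\,\eta_\ell\bar\eta_{\ell'}=\delta_{\ell\ell'}$. Let $P$ be the real symbol of $\mathcal L(\nabla)$, and let $\mu$ be the symbol of $|\nabla|^\alpha$.

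**Previous work.** The main theorem of [ABS, §4] bounds the local error of a scheme $V_k^{n,r}$ for $\mathbb E|u_k|^2$. It is Theorem A below. Its proof has four parts:

1. the tree expansion of $u_k$, taken from [BS, Prop. 4.3];
2. a Wick expansion of the square of this series;
3. an estimate for one oscillatory integral, taken from [BS, Lemma 3.3];
4. an induction, modelled on [BS, Thm. 3.17], which carries the error through every product and every integral at varying truncation orders, under a compatibility assumption on the truncations.

The remainder of the second-moment expansion is stated there without derivation, and Fourier series are treated formally. Later work gives forest formulae [ABMS] and a normal form derivation [B] for related deterministic schemes. I know of no other proof of Theorem A.

**What is new.** We prove the explicit estimate of Theorem B, which implies Theorem A. There are two steps.

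* Start the truncated expansion of $|u_k(\tau)|^2$ at a variable time $t$, and differentiate in $t$. The sum telescopes. This gives the expansion and its exact remainder together, without first expanding $u_k$.
* Each term of the scheme is the Taylor polynomial of one integral of one exponential. Its error is bounded in a single step, so no errors have to be propagated through products or nested integrals.

No result of [ABS] or [BS] is used. Wick's formula and symmetry factors serve only to match our notation with theirs.

The ingredients are classical. The first step imitates the usual proof of Taylor's formula with integral remainder. It uses the duality between growing and pruning trees, for which see [H]. Differentiating products of Fourier modes is standard in wave turbulence [LS, F]. So is writing a tree integral as an integral over a polytope [C, DH].

## 2. Definitions and statements

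### Forests

Write $z^+=z$ and $z^-=\bar z$. Let $\epsilon_j=+$ for $1\le j\le N$ and $\epsilon_j=-$ for $N<j\le N+M$. A *mode* is a pair $x=(\epsilon,\ell)\in\{\pm\}\times\mathbb Z^d$, and we put
$$w_x(t)=\big(e^{-itP(\ell)}u_\ell(t)\big)^\epsilon .$$
A *branching* $a$ of $x$ is a list of modes $x_j=(\epsilon\epsilon_j,\ell_j)$, $1\le j\le N+M$, with $\sum_j\epsilon_j\ell_j=\ell$. Its coefficient and phase are
$$
c_a=(-i\mu(\ell))^\epsilon,\qquad \Omega_a=\epsilon\Big(\sum_j\epsilon_jP(\ell_j)-P(\ell)\Big)\in\mathbb R .
$$
Equation (1) and its conjugate read
$$
\dot w_x=\sum_{a\text{ branching of }x}c_ae^{it\Omega_a}\prod_jw_{x_j}. \tag{2}
$$

A *tree* with root $x$ is either the single leaf $x$ or an expression $a[G]$, where $a$ is a branching of $x$ and $G$ is a list of trees with roots $x_1,\dots,x_{N+M}$. A *forest* is an ordered list of trees, and $FG$ denotes concatenation. The branchings in $F$ are its *vertices*, and $|F|$ is their number. Put
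$$
c_F=\prod_{a\in F}c_a,\qquad \Omega_F=\sum_{a\in F}|\Omega_a|,\qquad W_F(t)=\prod_{x\text{ leaf of }F}w_x(t).
$$

Let $\Delta_F(t,\tau)$ be the set of $(s_a)_{a\in F}\in[t,\tau]^{|F|}$ such that $s_b\le s_a$ whenever $b$ is a descendant of $a$. Define
$$
I_F(t,\tau)=c_F\int_{\Delta_F(t,\tau)}e^{i\sum_as_a\Omega_a}\,ds,\qquad \Pi_F(\tau)=I_F(0,\tau),
$$
with $I_F=1$ if $|F|=0$. By Fubini's theorem,
$$
\Pi_x=1,\qquad \Pi_{FG}=\Pi_F\Pi_G,\qquad \Pi_{a[G]}(\tau)=c_a\int_0^\tau e^{is\Omega_a}\Pi_G(s)\,ds. \tag{3}
$$

Fix $k\in\mathbb Z^d$. Let $\mathcal F_m$ be the set of forests with $m$ vertices that consist of two trees, with roots $(-,k)$ and $(+,k)$. Put $\mathcal F_{\le m}=\mathcal F_0\cup\dots\cup\mathcal F_m$. The only element of $\mathcal F_0$ has $W_F=|u_k|^2$.

### The scheme and its error operator

Let $J_mf$ be the Taylor polynomial of $f$ of degree $m$ at $\tau=0$, and let $[f]_q$ be the Taylor coefficient of $\tau^q$. For $|F|\le r+1$, the scheme replaces (3) by
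$$
\Pi^r_x=1,\qquad \Pi^r_{FG}=\Pi^r_F\Pi^r_G,\qquad \Pi^r_{a[G]}=J_{r+1}\Big(c_a\int_0^\tau e^{is\Omega_a}\Pi^{r-1}_G(s)\,ds\Big). \tag{4}
$$
It is given by
$$
V_k^{n,r}(\tau)=\sum_{F\in\mathcal F_{\le r+1}}(J_{r+1}\Pi_F^r)(\tau)\;\mathbb EW_F(0). \tag{5}
$$
The error operator $L^r(F)=\mathcal L^r_{\rm low}(F,n)$ equals $1$ if $r<0$ or if $F$ is a single leaf. Otherwise,
$$
\begin{aligned}
L^r(FG)&=|c_G|\,L^{r-|G|}(F)+\sum_{q\le r+1-|G|}\big|[\Pi_F^{r-|G|}]_q\big|\,L^{r-q}(G),\\
L^r(a[G])&=|c_a|\,L^{r-1}(G)+|c_a|\sum_{q\le r}\big|[\Pi_G^{r-1}]_q\big|\,|\Omega_a|^{r+1-q}.
\end{aligned} \tag{6}
$$
Our results hold however a forest is split into factors in the first line.

These are the definitions of [ABS, §§3–4], under the following dictionary.

* A leaf is their $\mathcal I_{o_1}(\lambda_\ell)$, and $a[G]$ is their $\mathcal I_{o_1}(\lambda_\ell\mathcal I_{o_2}(\lambda_\ell G))$. Thus $|F|=n_+(F)$. We include each linear propagator in the phase of the parent vertex. The two propagators at the roots of $F\in\mathcal F_m$ cancel.
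* Their operator $\mathcal K^{k,r}_{o_2}$ is by definition the Duhamel integral followed by $J_{r+1}$. It does not depend on the regularity parameter $n$. Their $\mathcal Q_{\le r+1}$ is the $J_{r+1}$ in (5).
* By Wick's formula, $\mathbb EW_F(0)$ equals $\prod_{\text{leaves}}v_\ell^\epsilon$ times the number of pairings of the leaves with $\epsilon\ell+\epsilon'\ell'=0$ in each pair. So only their *paired* forests contribute.
* An unordered tree shape $T$ has $(N!M!)^{|T|}/S(T)$ orderings, and $\Upsilon^p(T)(v)=(N!M!)^{|T|}\prod_{\text{leaves}}v_\ell^\epsilon$. Merging equal terms therefore turns $\mathbb EW_F(0)$ into their coefficient $m_F\,\bar\Upsilon^p(T_1)(v)\Upsilon^p(T_2)(v)/(S(T_1)S(T_2))$.

Two conventions should be made explicit. The terms of (6) are error bounds, so they are taken in absolute value. Also, a conjugated edge carries the conjugate of its whole factor, as (1) requires. The general formula in [ABS, §3] prints the prefactor $-i$ on conjugated edges too; their second Duhamel iterate in §5 has the correct sign.

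### The theorems

Fix $r\ge0$ and $\tau>0$. As in [ABS], the solution is assumed to exist almost surely on $[0,\tau]$. To give the formal series a meaning, we take them to converge absolutely. Precisely, (2) holds in integrated form with absolutely convergent sums, and
$$
\sup_{0\le t\le\tau}\ \sum_{F\in\mathcal F_{\le r+2}}|c_F|\,\mathbb E|W_F(t)|<\infty. \tag{H}
$$
This is used only to exchange sums, integrals and expectations. Remark 1 gives a sufficient condition.

**Theorem A** ([ABS]). *There are $t\in[0,\tau]$ and a polynomial $\tilde p_k$ in the Fourier coefficients and their conjugates such that*
$$
\big|V_k^{n,r}(\tau)-\mathbb E|u_k(\tau)|^2\big|\le C_r\tau^{r+2}\sum_{F\in\mathcal F_{\le r+1}}L^r(F)\,|\mathbb EW_F(0)|+\tau^{r+2}|\mu(k)|^{r+2}\,\mathbb E\,\tilde p_k(u(t)).
$$

**Theorem B.** *There is $t\in[0,\tau]$ such that*
$$
\big|V_k^{n,r}(\tau)-\mathbb E|u_k(\tau)|^2\big|\le\tau^{r+2}\Big(\sum_{F\in\mathcal F_{\le r+1}}|c_F|\,\Omega_F^{\,r+2-|F|}\,|\mathbb EW_F(0)|+\sum_{F\in\mathcal F_{r+2}}|c_F|\,|\mathbb EW_F(t)|\Big).
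$$

The proof also shows that (5) converges absolutely whenever the right side is finite.

## 3. Proof of Theorem B

### Step 1: a telescoping derivative

Write $F\xrightarrow{a}F'$ if $F'$ is obtained from $F$ by attaching the branching $a$ at one leaf. We claim that
$$
\partial_tW_F=\sum_{F\xrightarrow{a}F'}c_ae^{it\Omega_a}W_{F'},\qquad\qquad
\partial_tI_{F'}=-\sum_{F\xrightarrow{a}F'}c_ae^{it\Omega_a}I_F. \tag{7}
$$
The first sum runs over the arrows leaving $F$, and the second over the arrows entering $F'$.

The first identity is (2) and the Leibniz rule. For the second, let $|F'|\ge1$. Outside a null set, a point of $\Delta_{F'}(t,\tau)$ has a unique smallest coordinate $s_a$. Then no vertex descends from $a$, so removing $a$ gives an arrow $F\xrightarrow{a}F'$. Given $s_a=\xi$, the other coordinates range over $\Delta_F(\xi,\tau)$. Hence
$$
I_{F'}(t,\tau)=\sum_{F\xrightarrow{a}F'}\int_t^\tau c_ae^{i\xi\Omega_a}I_F(\xi,\tau)\,d\xi,
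$$
which proves the claim.

Put $D_m=\sum_{F\in\mathcal F_m}(\partial_tI_F)W_F$, so that $D_0=0$. By (7),
$$\sum_{F\in\mathcal F_m}I_F\,\partial_tW_F=-D_{m+1},$$
because both sides are the sum of $c_ae^{it\Omega_a}I_FW_{F'}$ over all arrows from $\mathcal F_m$ to $\mathcal F_{m+1}$. Therefore
$$
\sum_{F\in\mathcal F_{\le r+1}}\partial_t(I_FW_F)=\sum_{m=0}^{r+1}(D_m-D_{m+1})=-D_{r+2}.
$$
At most $|F'|$ arrows enter $F'$, and each satisfies $|c_aI_F|\le|c_{F'}|(\tau-t)^{|F'|-1}$. By (H), all these series therefore converge absolutely in $L^1(dt\otimes d\mathbb P)$.

Integrate over $t\in[0,\tau]$ and take expectations. Since $I_F(\tau,\tau)=0$ unless $|F|=0$, we obtain the exact formula
$$
\mathbb E|u_k(\tau)|^2=\sum_{F\in\mathcal F_{\le r+1}}\Pi_F(\tau)\,\mathbb EW_F(0)-\int_0^\tau\mathbb ED_{r+2}(\xi)\,d\xi. \tag{8}
$$
Let $g(\xi)=\sum_{F\in\mathcal F_{r+2}}|c_F|\,|\mathbb EW_F(\xi)|$. The same bound on arrows gives
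$$
\Big|\int_0^\tau\mathbb ED_{r+2}(\xi)\,d\xi\Big|\le\int_0^\tau(r+2)(\tau-\xi)^{r+1}g(\xi)\,d\xi\le\tau^{r+2}g(t) \tag{9}
$$
for some $t\in[0,\tau]$, because $g$ is somewhere at least its weighted mean.

### Step 2: one exponential

Let $F$ be any forest with $m=|F|\le r+1$. Comparing (3) and (4) shows that $\Pi_F^r$ and $\Pi_F$ agree as power series modulo $\tau^{r+2}$. Indeed, products and $J_{r+1}$ preserve this congruence, and integration turns a congruence modulo $\tau^{r+1}$ into one modulo $\tau^{r+2}$. Thus
$$
J_{r+1}\Pi_F^r=J_{r+1}\Pi_F. \tag{10}
$$
Rescaling the time variables gives
$$
\Pi_F(\tau)=c_F\tau^m\int_{\Delta_F(0,1)}e^{i\tau\sum_as_a\Omega_a}\,ds. \tag{11}
$$
The domain has volume at most $1$, and on it $|\sum_as_a\Omega_a|\le\Omega_F$. For real $y$ we have $|e^{iy}-\sum_{q<j}(iy)^q/q!|\le|y|^j$. Taking $j=r+2-m$ gives
$$
\big|\Pi_F(\tau)-(J_{r+1}\Pi^r_F)(\tau)\big|\le\tau^{r+2}|c_F|\,\Omega_F^{\,r+2-m}. \tag{12}
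$$
Subtract (5) from (8), and apply (9) and (12). This proves Theorem B. ∎

## 4. Theorem B implies Theorem A

**The first term.** It is enough to keep the lowest-order term of each sum in (6). The set $\Delta_F(0,1)$ contains a simplex of volume $1/|F|!$. So (10) and (11) give
$$\big|[\Pi_F^\rho]_{|F|}\big|\ge|c_F|/|F|!\qquad\text{whenever }|F|\le\rho+1.$$
Forests with $c_F=0$ contribute nothing to Theorem B. For the others, fix $j\ge1$ and put
$$\lambda(F)=|F|!\;L^{|F|+j-2}(F)/|c_F|.$$
Keeping only $q=|F|$ in the first sum of (6), and only $q=|G|$ in the second, gives
$$
\lambda(FG)\ge\lambda(F)+\lambda(G)\quad\text{if }|FG|\ge1,\qquad\qquad \lambda(a[G])\ge\lambda(G)+|\Omega_a|^j .
$$
Since $\lambda\ge0$, it follows that $\lambda(F)\ge\sum_{a\in F}|\Omega_a|^j$. For $1\le m=|F|\le r+1$ and $j=r+2-m$, Hölder's inequality now yields
$$
|c_F|\,\Omega_F^{\,j}\le m^{j-1}|c_F|\,\lambda(F)=m^{j-1}m!\,L^r(F)\le(r+1)^{r+1}L^r(F).
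$$
For $m=0$ the left side vanishes. So we may take $C_r=(r+1)^{r+1}$.

**The second term.** Every $F\in\mathcal F_{r+2}$ has a vertex at one of its roots, so $g(t)=0$ if $\mu(k)=0$. Otherwise $g(t)=|\mu(k)|^{r+2}\,\mathbb E\tilde p_k(u(t))$, where
$$
\tilde p_k(u)=\sum_{F\in\mathcal F_{r+2}}\theta_F\,\frac{|c_F|}{|\mu(k)|^{r+2}}\prod_{(\epsilon,\ell)\text{ leaf of }F}u_\ell^\epsilon
$$
and the constants $\theta_F$, of modulus one, are chosen to make the expectation of each term at time $t$ nonnegative. This proves Theorem A. ∎

The polynomial $\tilde p_k$ is left unspecified in [ABS]. Each term of ours contains exactly $r+2$ factors of the symbol of $|\nabla|^\alpha$ in $c_F$, one at the frequency of each vertex. Taking absolute values term by term gives a majorant that depends only on the equation, $k$ and $r$.

## 5. Remarks

These remarks are not needed for the proof. In the first two, suppose that $|P(\ell)|\lesssim\langle\ell\rangle^\sigma$ and $|\mu(\ell)|\lesssim\langle\ell\rangle^\alpha$, with $0\le\alpha\le\sigma$.

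**1. A sufficient condition for (H).** Let $q=1+(r+2)(N+M-1)$, and let $s$ be such that $H^s(\mathbb T^d)\subset L^q$. Then (H) holds if
$$\sup_t\mathbb E\|u(t)\|_{H^{s+\alpha(r+2)}}^{q+1}<\infty.$$
Indeed, $|c_F|\lesssim\prod_{\text{leaves}}\langle\ell\rangle^{\alpha(r+2)}$. Let $f$ have Fourier coefficients $\langle\ell\rangle^{\alpha(r+2)}|u_\ell|$. For each tree shape, the resulting sum over frequencies is a Fourier coefficient of a product of at most $q$ factors $f$ or $\bar f$. Hölder's inequality bounds it, and the two trees have at most $q+1$ leaves in total. For cubic NLS with $r=0$ and $d\le3$, a bounded sixth moment in $H^1$ suffices.

**2. Regularity at every order.** Put $2\beta=\alpha+\sigma(r+1)$. The weight $|c_F|\Omega_F^{r+2-|F|}$ is at most a constant times $\max_{\text{leaves}}\langle\ell\rangle^{2\beta}$. In a paired forest each leaf frequency occurs at least twice, up to sign. Hence the first sum in Theorem B is bounded by a polynomial in $\|v\|_{H^\beta}$. For NLS this gives $\beta=r+1$. The cases $r=0$ and $r=1$ are the counts of one and two derivatives obtained forest by forest in [ABS, §5].

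**3. Other data and other moments.** The proof of Theorem B uses neither Gaussianity nor the reality of the data. For a general polynomial nonlinearity, let a branching also choose a monomial, and include its coefficient in $c_a$. For $\mathbb E|u_k|^{2p}$, start from $2p$ roots.

**4. Resonance-based variants.** It is remarked in [ABS, §3] that some equations call for a different scheme, in which a dominant part of each phase is integrated exactly, and that their compatibility assumption can then fail. Our proof gives such a scheme directly. Choose real splittings $\Omega_a=\Omega_a^{\rm dom}+\Omega_a^{\rm low}$. In (11), expand only $\exp(i\tau\sum_as_a\Omega_a^{\rm low})$, to degree $r+1-|F|$. Step 1 is unchanged, and the same Taylor inequality gives Theorem B with $\sum_a|\Omega_a^{\rm low}|$ in place of $\Omega_F$. This variant need not coincide with the nested rule of [BS].
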